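# Signatures of quasi-integrable tunnelling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cauchy law for tunnelling splittings was derived for a chaotic sea, but Mouchet and Delande found numerically that it also fits a quasi-integrable system. We show that this is not a general property of quasi-integrable tunnelling. For kicked systems with a convex analytic kinetic energy and an arctangent kick, we prove that the logarithm of the splitting fluctuates on the scale $\hbar^{-1/2}$. The fluctuation is an explicit sum over the resonant tori crossed by the particle. It has a non-Gaussian limit law, so the splittings are neither Cauchy nor log-normal.

## I. Introduction

When two tori are exchanged by a symmetry, the states they carry form doublets whose splitting measures dynamical tunnelling [1]. If a chaotic sea separates the tori, the splitting varies erratically with any parameter [2]. Leyvraz and Ullmo derived a truncated Cauchy law for these variations from a random matrix model [3].

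Mouchet and Delande [4] tested this law on the modulated pendulum of cold-atom experiments. They found that it also holds when the chaotic layers are far too thin to be resolved. They concluded that the law does not characterise chaos, and left open whether this finding is peculiar to their system.

It is known that the Cauchy law does not depend on the level statistics of the intermediate states [3,5]. This concerns a single set of states coupled to both tori on the same footing. In a quasi-integrable system the particle instead crosses a succession of resonances. Resonance-assisted tunnelling describes this process approximately [6,7], and the respective roles of classical and quantum resonances are still debated [8]; see [9] for a recent review. Doublets of localised momentum states were studied in [10]. For a chaotic sea with Anderson localisation, numerics and scaling arguments give a log-normal law [11]. To our knowledge, no limit law has been proved for the splittings of a quasi-integrable system.

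We obtain such a law for the kick introduced by Fishman, Grempel and Prange [12], which maps the Floquet problem onto Lloyd's chain [13]. That mapping, the decay rate along the chain and the determinant formula for its Green function [14] are known. The closest rigorous works prove localisation for this chain [15], the more recent one also using the Cayley transform and Rellich functions. Our sum over tori is of Berry–Tabor type [16], and its statistical treatment follows Heath-Brown and Bleher [17]. What is new is the control of all long orbits at the actual quasi-energy of a doublet, and the resulting formula and limit law for the splitting.

Section II gives an informal overview and Section III defines the system. Section IV presents the resonance formula, and Section V its statistical consequences. The estimates are proved in three appendices.

## II. One step or many

Under the Cauchy law, $\ln\Delta$ fluctuates about its mean with variance $\pi^2/4$, whatever the value of $\hbar$. This is the law of one tunnelling step.

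In the systems below, the tunnelling amplitude is a product of $O(1/\hbar)$ strongly correlated steps. The logarithms of the factors oscillate along the path and cancel, except near resonant tori, where their phase is stationary over about $\hbar^{-1/2}$ steps. Each resonant torus therefore adds a term of order $\hbar^{-1/2}$ to $\ln\Delta$. A few low-order resonances carry a finite share of the variance, so no central limit theorem applies.

## III. Hamiltonian system

We consider
$$H=h(p)-\hbar\,w(q)\sum_{j\in\mathbb Z}\delta(t-j\tau),\qquad w(q)=2\arctan(\kappa\cos q),\tag{1}$$
where $q$ is an angle and $p=\hbar n$. We fix $\kappa>0$, momenta $0<p_0<p_c$ and periods $0<\tau_1<\tau_2$. The function $h$ is even and real analytic on $[-p_c,p_c]$, with $h(0)=0$ and $h''>0$. We define $\lambda>0$ by $\sinh\lambda=1/\kappa$.

The kick phase $w$ is fixed as $\hbar\to0$, so the classical perturbation is of order $\hbar$ and the dynamics is quasi-integrable. For orientation, the usual pendulum approximation gives resonance islands that hold of order $\hbar^{-1/2}$ states, and chaotic layers that are not resolved.

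As in a numerical calculation, momenta are restricted to $\Lambda=\{|n|\le M\}$ with $M=\lfloor p_c/\hbar\rfloor$. The cut-off does not appear in the results. For an interval $B\subset\Lambda$ with $|B|$ sites, let $T_B$ be the restriction of $\kappa\cos q$ to $B$, and set
$$U_B=D_B\,\frac{1+iT_B}{1-iT_B},\qquad D_B=\mathrm{diag}\big(e^{-i\tau E_n}\big),\qquad E_n=h(\hbar n)/\hbar .$$
The Floquet operator is $U=U_\Lambda$. It commutes with the parity $n\to-n$, and we write its eigenvalues as $e^{-i\varepsilon}$.

We study the doublets populated by a particle launched with momentum close to $p_0$. Put
$$N=\lfloor p_0/\hbar\rfloor,\quad L=\lfloor\hbar^{-2/5}\rfloor,\quad J=[N,N+L),\quad t_*=\lfloor\ln(1/\hbar)\rfloor .$$
The ensemble is built in three draws:

1. The period $\tau$ is uniform in $[\tau_1,\tau_2]$.
2. The site $n$ is uniform in $J$.
3. A vector $\psi$ of an orthonormal eigenbasis of definite parity is chosen with probability $|\langle n|\psi\rangle|^2$.

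We call $\varepsilon$ the eigenphase of $\psi$, and $\Delta$ its distance to the nearest other eigenphase, counted with multiplicity. The Hamiltonian contains no disorder.

Averages are written $\mathbb E$. The symbols $O_{\mathbb P}$ and $o_{\mathbb P}$ denote estimates in probability as $\hbar\to0$. The positive constants $c,C$ depend only on the fixed data.

## IV. Resonance formula for the splitting

The unperturbed torus with rational rotation number $\nu$ has momentum $p_\nu$ and action per period $S_\nu$, given by
$$\tau h'(p_\nu)=2\pi\nu,\qquad S_\nu=2\pi\nu p_\nu-\tau h(p_\nu).$$
It lies between $-p_0$ and $p_0$ when $2\pi|\nu|<\Omega$, where $\Omega=\tau h'(p_0)$.

For integers $t\ge1$ and $r$, let $s$ be the denominator of $r/t$ in lowest terms, and let $k=t/s$. Set $c_{r,t}=0$ if $s$ is even. If $s$ is odd, set
$$c_{r,t}=\int_0^{2\pi}\cos\Big(2k\arctan\frac{\cos q}{\sinh s\lambda}\Big)\frac{dq}{2\pi}-(-1)^k .\tag{2}$$
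For example, $c_{0,1}=2\tanh\lambda$. The amplitudes are
$$a_{r,t}=c_{r,t}\left(\frac{2\pi}{\tau h''(p_{r/t})\,t^3}\right)^{1/2}.$$

**Theorem 1.** *With probability tending to one, $\psi$ belongs to an isolated tunnelling doublet, in the following sense. The nearest level has an eigenvector $\tilde\psi$ of opposite parity. With suitable phases, the states $(\psi\pm\tilde\psi)/\sqrt2$ are supported within $2L$ sites of $\pm N$, up to $O(\hbar^\infty)$. All other levels are at distance at least $e^{-CLt_*}$.*

*The splitting satisfies*
$$\ln\Delta=-\frac{2\lambda p_0}{\hbar}+\frac{F_\hbar+o_{\mathbb P}(1)}{\sqrt\hbar},\tag{3}$$
*where*
$$F_\hbar=\sum_{t\le t_*}\ \sum_{2\pi|r|<t\Omega}a_{r,t}\cos\Big(t\varepsilon+\frac{tS_{r/t}}{\hbar}-\frac\pi4\Big).\tag{4}$$

The formula has no adjustable parameter, and $\kappa$ need not be small.

### A. Reduction to a chain

Let $z=e^{i\varepsilon}$, and introduce the real tridiagonal matrix
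$$A_B(\varepsilon)=\mathrm{diag}\Big(\tan\frac{\tau E_n-\varepsilon}{2}\Big)-T_B .$$
Direct multiplication gives
$$(1-zU_B)(1-iT_B)=(1-zD_B)-i(1+zD_B)T_B=i(1+zD_B)A_B .\tag{5}$$
Thus $U\psi=e^{-i\varepsilon}\psi$ is equivalent to $A_\Lambda u=0$, where $u=(1-iT_\Lambda)^{-1}\psi$. If $d_B$ is the distance from $e^{-i\varepsilon}$ to the spectrum of $U_B$, Eq. (5) also gives
$$\|A_Bv\|\ge\tfrac12d_B\|v\|\quad\text{for all }v.\tag{6}$$

Let $G_B$ be the element of $A_B^{-1}$ joining the two ends of $B$. By Cramer's rule, $|G_B|=(\kappa/2)^{|B|-1}/|\det A_B|$.

The determinant of $1-iT_B$ obeys a three-term recurrence in $|B|$, with characteristic roots $\pm(\kappa/2)e^{\pm\lambda}$. It therefore lies between two constant multiples of $(\kappa e^\lambda/2)^{|B|}$. Taking determinants in (5), we get
$$\ln|G_B|=-\lambda|B|+X_B+O(1),\qquad X_B=\ln\left|\frac{\det(1+zD_B)}{\det(1-zU_B)}\right| .\tag{7}$$
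The Fourier series of $X_B$ is
$$X_B=\mathrm{Re}\sum_{t\ge1}x_{B,t}z^t,\qquad x_{B,t}=\frac{\mathrm{tr}\,U_B^t-(-1)^t\,\mathrm{tr}\,D_B^t}{t}.$$

### B. Proof of Theorem 1

Put $b=t_*^2$ and $a=N-1-b$. The interval $I=(-a,a)$ is the barrier between the two tori. The appendices establish three facts, each with probability tending to one.

- Long orbits are negligible: $X_I=\mathrm{Re}\sum_{t\le t_*}x_{I,t}z^t+o_{\mathbb P}(\hbar^{-1/2})$. This is proved in Appendix A, under a condition verified in step 2 of Appendix C.
- The short orbits give $\mathrm{Re}\sum_{t\le t_*}x_{I,t}z^t=\hbar^{-1/2}(F_\hbar+o(1))$. This is Appendix B.
- The doublet exists as stated, and $\ln\Delta=\ln|G_I|+O(Lt_*)$. This is Appendix C.

Since $|I|=2p_0/\hbar+O(b)$ and $Lt_*=o(\hbar^{-1/2})$, Eq. (7) yields (3). ∎

## V. Is the Cauchy law a property of quasi-integrable tunnelling?

### A. The limit law

Let $s_\nu$ be the denominator of $\nu$. Call a finitely supported integer sequence $(m_\nu)$ a *relation* if $\sum m_\nu s_\nu S_\nu(\tau)=0$ for all large $\tau$.

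Consider the compact group of angle sequences $(\theta_\nu)$ such that $\sum m_\nu\theta_\nu=0\pmod{2\pi}$ for every relation, and draw $\theta$ from its Haar measure. The mean of $\exp(i\sum m_\nu\theta_\nu)$ is then $1$ for a relation and $0$ otherwise. In particular $\theta_0=0$ and $\theta_{-\nu}=\theta_\nu$.

Let $\vartheta$ be a uniform angle, and take $\tau,\vartheta,\theta$ independent.

**Theorem 2.** *As $\hbar\to0$, the variable $\sqrt\hbar\,(\ln\Delta+2\lambda p_0/\hbar)$ converges in distribution to*
$$F=\sum_{t\ge1}\ \sum_{2\pi|r|<t\Omega}a_{r,t}\cos\Big(t\vartheta+k\theta_{r/t}-\frac\pi4\Big).\tag{8}$$
*The series converges in mean square. Its mean is zero and*
$$\mathrm{Var}\,F=\mathbb E\sum_{t\ge1}\sum_{2\pi|r|<t\Omega}\Big(1-\frac{\delta_{r0}}2\Big)a_{r,t}^2\ \ge\ \frac{4\pi\tanh^2\lambda}{\tau_2h''(0)} .\tag{9}$$
*The variable $F$ is not Gaussian: if its third moment exists, it is strictly negative.*

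*Proof.* **Variance.** We have $dS_\nu/d\tau=-h(p_\nu)$, and convexity gives
$$|h(p_{r/t})-h(p_{r'/t})|\ge c/t^2\quad\text{when }|r|\ne|r'|.\tag{10}$$
Two terms of (8) are therefore orthogonal unless they have the same $t$ and the same $|r|$. For each $t$ there are $O(t)$ terms, each of size $O(t^{-3/2})$. This proves the convergence and (9), whose lower bound is the term $t=1$, $r=0$.

**Truncation.** Fix $m$, and let $g(\varepsilon)$ be the part of (4) with $t>m$. We compute its mean square over $\tau$ and over a uniform $\varepsilon$. The terms with $|r|=|r'|$ give $O(1/m)$. By (10) and one integration by parts in $\tau$, all the others together give $O(\hbar t_*^C)$. Inequality (A3) transfers this bound to the true ensemble:
$$\mathbb E|g(\varepsilon)|\le Cm^{-1/2}+o(1).$$
It is thus enough to treat the finitely many terms with $t\le m$.

**Equidistribution.** Divide $[\tau_1,\tau_2]$ into intervals on which the set of these terms is constant. For a continuous function $\varphi$ on one such interval, consider
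$$\mathbb E\Big[\varphi(\tau)\,e^{ij\varepsilon}\exp\Big(\frac i\hbar\sum m_\nu s_\nu S_\nu\Big)\Big].$$
For $j\ne0$ this tends to zero by (A2).

For $j=0$, the function $\sum m_\nu s_\nu S_\nu$ is analytic on a half-line of values of $\tau$, and it tends to zero at infinity. It is therefore either identically zero or non-constant. In the second case its critical points are isolated, and the average tends to zero by the Riemann–Lebesgue lemma.

Hence $(\tau,\varepsilon,s_\nu S_\nu/\hbar)$ converges in law to $(\tau,\vartheta,\theta_\nu)$. Together with Theorem 1, this gives the limit (8).

**Skewness.** By (2), every non-zero $a_{r,t}$ has the sign of $(-1)^{t+1}$, and $a_{0,t}\ne0$. After the shift $\vartheta\to\vartheta+\pi$, all coefficients in (8) are $\le0$.

Take Fejér means in $\vartheta$, which multiply the coefficients by $(1-t/m)_+$, and expand the cube. A product of three cosines can have a non-zero mean only if one frequency $t$ is the sum of the other two. Its mean is then $0$ or $\frac14\cos\frac\pi4$. Every contribution to the third moment is thus $\le0$.

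The contribution with all $r=0$ and $t=1,1,2$ stays below a negative constant as $m\to\infty$. If $F\in L^3$, its Fejér means converge in $L^3$, so $\mathbb EF^3<0$. ∎

For the ordinary rotor $h=p^2/2$, we have $S_\nu=2\pi^2\nu^2/\tau$, and all the phases $\theta_\nu$ are locked together.

For $h=\sqrt{1+p^2}-1$, we have $S_\nu=\tau-\sqrt{\tau^2-4\pi^2\nu^2}$. These functions have distinct branch points for distinct $\nu>0$, so they are linearly independent. At fixed $\tau$, $F$ is then a sum of independent variables, one for each pair of resonant tori $\pm\nu$.

### B. Failure of the Cauchy law

A comparison with the Leyvraz–Ullmo law requires dividing by a typical splitting, and this choice is delicate. The next statement covers every choice.

**Corollary.** *Let $\Delta_0(\hbar,\tau)$ be any positive measurable function. There is no sequence $\hbar\to0$ along which $\Delta/\Delta_0$ converges in distribution to a law on $(0,\infty)$. In particular it does not converge to a Cauchy law, truncated or not.*

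*Proof.* Draw two doublets independently at the same $\tau$, with splittings $\Delta$ and $\Delta'$. If $\Delta/\Delta_0$ had such a limit, then $\ln\Delta-\ln\Delta'=O_{\mathbb P}(1)$.

The proof of Theorem 2 applies to the pair, and by (A2) the two eigenphases become independent uniform angles $\vartheta,\vartheta'$. So $\sqrt\hbar(\ln\Delta-\ln\Delta')$ converges to $F(\vartheta)-F(\vartheta')$, with the same $\tau$ and $\theta$ in both terms. This variable has variance $2\,\mathrm{Var}F>0$, which is a contradiction. ∎

The Cauchy law does survive in the individual steps. The Green function $G_I$ is, up to a constant, a product of diagonal Green functions of shorter intervals. Each of these is exactly Cauchy distributed when $\varepsilon$ is uniform [5,13].

This suggests that the data of [4] come from a range of $\hbar$ in which only a few steps fluctuate. We offer this as an interpretation, not as a result.

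## VI. Conclusion

For the systems (1), we have determined both the fluctuating part of the splitting and its limit law. Large fluctuations do not require a resolved chaotic sea, as Mouchet and Delande observed. But they do not in general follow the Leyvraz–Ullmo law.

The width of the distribution of $\ln\Delta$ separates the two situations. It is constant in the random matrix model of a chaotic sea, whereas here it grows as $\hbar^{-1/2}$ with the coefficient given by (9).

The proof uses the tridiagonal structure of the arctangent kick, and a kick phase independent of $\hbar$. It does not cover the modulated pendulum of [4] at fixed classical parameters, for which the limit law remains open.

## Appendix A: Long orbits

**1. Mean square of the traces.** Let $V$ stand for $U$ or $D$. We claim that
$$\sum_{t\ge t_0}\frac{\mathbb E|\mathrm{tr}V_B^t|^2}{t^2}\le C|B|\,t_0^{-1/2}\tag{A1}$$
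in two cases: for $B\subset[N/2,M]$ with any $t_0\ge1$, and for $B=I$ with $t_0\ge t_*$.

Cut an interval $B$ into adjacent pieces $B'$ and $B''$, and define the defect
$$y_t=(\mathrm{tr}V_B^t-\mathrm{tr}V_{B'}^t-\mathrm{tr}V_{B''}^t)/t .$$
The cut changes $V_B$ by a matrix of rank at most two. By interlacing for $\mathrm{Re}(e^{i\alpha}V)$, it changes the number of eigenvalues in any arc by at most four.

The function $\mathrm{Im}\sum y_te^{it\varepsilon}$ is a step function of zero mean, whose increments are $\pi$ times these changes. It is therefore bounded by $4\pi$. Parseval's identity and the trivial bound $|y_t|\le2|B|/t$ give, for every real $\tau$,
$$\sum_{t\ge t_0}|y_t|^2\le C\min(1,|B|^2/t_0).$$

One such cut and a reflection reduce (A1) to the case $B=[n_0,n_0+|B|)$ with $n_0\ge0$. For $\ell=1,2,4,\dots<2|B|$, consider the blocks $B\cap[n_0+j\ell,n_0+(j+1)\ell)$. Let $y_{\ell,j,t}$ be the defect for the division of a block into blocks of the next smaller scale. For $\ell=1$, let it be $\mathrm{tr}V^t/t$ for the single site. Telescoping gives
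$$\mathrm{tr}V_B^t/t=\sum_{\ell,j}y_{\ell,j,t}.$$

The kick does not depend on $\tau$. Hence $y_{\ell,j,t}$ is a finite sum of exponentials $e^{-i\tau\omega}$, with $\omega/t$ between the smallest and the largest $E_n$ of its block.

Choose an integrable $\chi\ge0$ with $\chi\ge1$ on $[\tau_1,\tau_2]$ and with Fourier transform supported in $[-1,1]$. Two blocks whose frequency ranges are more than $1$ apart are orthogonal for the weight $\chi$.

Now $E_{n'}-E_n\ge c\hbar(n'^2-n^2)$ for $0\le n\le n'$. So, for $t\ge t_0$, block $j$ is orthogonal to all but
$$\mathcal N_j\le3+\frac{C}{t_0\hbar\ell\,(n_0+(j+1)\ell)}$$
blocks of the same scale. In both cases of the claim, $\sum_j\mathcal N_j\le C|B|/\ell$. In the first this follows from $\hbar n_0\ge c$. In the second, $t_0\ge t_*$ absorbs the harmonic sum over $j$. Therefore
$$\sum_{t\ge t_0}\mathbb E\Big|\sum_jy_{\ell,j,t}\Big|^2\le C\,\frac{|B|}{\ell}\,\min\Big(1,\frac{\ell^2}{t_0}\Big).$$
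Summing the square roots over $\ell$ proves (A1).

**2. Sampling at the eigenphases.** Let $\mu$ be the law of $\varepsilon$ at fixed $\tau$. Its Fourier coefficients are $\hat\mu(t)=L^{-1}\mathrm{tr}(1_JU^t)$. Isolating $J$ changes $U$ by a matrix of rank at most four, so $|L\hat\mu(t)-\mathrm{tr}U_J^t|\le8t$ for $t\geq1$.

Put $R(m)=\sum_{|t|<m}|\hat\mu(t)|^2$ and $m_0=\lfloor L^{2/3}\rfloor$. Applying (A1) on dyadic ranges of $t$, we get
$$\mathbb E|\hat\mu(t)|^2\to0\quad(t\ne0\text{ fixed}),\qquad \mathbb ER(m_0)\le C\Big(1+\frac{m_0^{3/2}}L+\frac{m_0^3}{L^2}\Big)\le C.\tag{A2}$$

Let $\Phi_m\ge0$ be the Fejér kernel, with Fourier coefficients $(1-|t|/m)_+$. As in the large sieve, positivity gives for every integer $j$
$$\sum_t\Big(1-\frac{|t|}{m_0}\Big)_+|\hat\mu(t+j)|^2\le\iint\Phi_{m_0}(\varepsilon-\varepsilon')\,d\mu\,d\mu\le R(m_0).$$
Hence $R(m)\le C(1+m/m_0)R(m_0)$ for all $m$.

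A trigonometric polynomial $g$ of degree at most $m$ equals $g*(2\Phi_{2m}-\Phi_m)$. It follows that $\int|g|\,d\mu\le3\|g\|_2R(2m)^{1/2}$, where $\|g\|_2$ refers to the uniform measure. Even if $g$ depends on $\tau$, the Cauchy–Schwarz inequality gives
$$\mathbb E|g(\varepsilon)|\le C\,(1+m/m_0)^{1/2}\big(\mathbb E\|g\|_2^2\big)^{1/2}.\tag{A3}$$

In particular, take $O(b)$ angles $e_j$ depending on $\tau$, and $g=\sum_j\Phi_{m_0}(\cdot-e_j)/m_0$. The probability that $\varepsilon$ lies within $1/m_0$ of one of these angles is then $O(b\,m_0^{-1/2})$, which tends to zero.

**3. Removing the long orbits.** Put $\delta=\hbar^9$. Call $B$ *regular* if $e^{-i\varepsilon}$ is at distance at least $\delta^2$ from the spectra of $U_B$ and $-D_B$. We show that, on the event that the interval concerned is regular,
$$X_I=\mathrm{Re}\sum_{t\le t_*}x_{I,t}z^t+o_{\mathbb P}(\hbar^{-1/2}),\qquad X_B=O_{\mathbb P}(|B|^{1/2})\quad\text{for }B\subset[N/2,M].\tag{A4}$$

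Let $V=U_B$ or $-D_B$, and $f(\zeta)=\ln|\det(1-\zeta V)|$. Set $\eta=\hbar^{0.51}$ and $\rho=e^{-\eta}$.

An eigenvalue at distance $d\ge\delta^2$ from $e^{-i\varepsilon}$ contributes $\frac12\ln(\rho+(1-\rho)^2/d^2)$ to $f(\rho z)-f(z)$. This is at most $C\eta+Ct_*\eta^2/(\eta^2+d^2)$ in modulus. The last fraction is bounded by $C\eta$ times the Poisson kernel of radius $\rho$. Summing over the eigenvalues, we obtain
$$|f(z)-f(\rho z)|\le C\eta t_*\Big(|B|+\Big|\sum_{t\ge1}\rho^tz^t\,\mathrm{tr}V^t\Big|\Big).$$
The term $\eta t_*|B|$ is $o(|B|^{1/2})$.

Both $f(\rho z)$ and the remaining error are given by series $\sum\gamma_tz^t\,\mathrm{tr}V^t/t$, with $\gamma_t=\rho^t$ and $\gamma_t=t_*\eta t\rho^t$ respectively. By (A1) and (A3), a range $m\le t<2m$ contributes in mean at most
$$C\,(\max\gamma_t)\,|B|^{1/2}m^{-1/4}(1+m/m_0)^{1/2}.$$
Summing over dyadic $m\ge t_0$, the two series together contribute at most
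$$C|B|^{1/2}\big(t_0^{-1/4}+t_*\eta^{1/4}+t_*\eta^{-1/4}m_0^{-1/2}\big).$$
The last two terms in the bracket tend to zero, because $m_0^{1/2}$ is of order $\hbar^{-2/15}$ and $2/15>0.51/4$.

Taking $t_0=1$ gives the second estimate in (A4). For $I$, take $t_0=t_*+1$. In the terms $t\le t_*$, the error series and the replacement of $\rho^t$ by $1$ cost at most $C\eta t_*^2|I|=o(\hbar^{-1/2})$. This gives the first estimate.

## Appendix B: Short orbits

**1. Diagonal elements.** Extend $h$ smoothly to $\mathbb R$ with bounded $h''$. The rank argument of Appendix A gives
$$\mathrm{tr}U_I^t=\sum_{n\in I}\langle n|U_{\mathbb Z}^t|n\rangle+O(t).$$

Near the site $n$, write $\tau E_{n+m}=\tau E_n+\omega m+O(\hbar m^2)$ with $\omega=\tau h'(\hbar n)$. If the last term is dropped, $j$ periods send the constant function to $\exp[i\sum_{l=1}^jw(q-l\omega)]$, up to a phase. The second derivative of this function is $O(j^2)$. By telescoping, the dropped term changes the matrix element by $O(\hbar t^3)$. Thus
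$$t\,x_{I,t}=\sum_{n\in I}c_t\big(\tau h'(\hbar n)\big)\,e^{-it\tau E_n}+O(t^3),$$
where
$$c_t(\omega)=\int_0^{2\pi}\exp\Big[i\sum_{l=1}^tw(q-l\omega)\Big]\frac{dq}{2\pi}-(-1)^t .$$
Each derivative of $c_t$ is bounded by a power of $t$.

**2. Stationary phase.** We use van der Corput's truncated Poisson formula ([18], Lemma 4.7, with partial summation). If $f'$ is continuous and monotone with range $[\alpha,\beta]$ on the interval of summation, then
$$\sum_ng(n)e^{2\pi if(n)}=\sum_{\alpha-\frac12<r<\beta+\frac12}\int g(x)\,e^{2\pi i(f(x)-rx)}dx+O\Big(\big(\sup|g|+\textstyle\int|g'|\big)\ln(\beta-\alpha+2)\Big).$$
Here it produces $O(t)$ integrals of the form
$$\frac1\hbar\int_{-\hbar a}^{\hbar a}c_t(\tau h'(p))\,e^{i(2\pi rp-t\tau h(p))/\hbar}\,dp .$$

Discard the periods for which $|\Omega-2\pi r/t|<\hbar^{0.1}$ for some $r$ and some $t\le t_*$. They have probability $O(t_*^2\hbar^{0.1})$.

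If $2\pi|r|>t\Omega$, one integration by parts bounds the expression by $O(t^C\hbar^{-0.1})$. Otherwise there is one non-degenerate stationary point $p_{r/t}$, at distance at least $c\hbar^{0.1}$ from the ends. Stationary phase then applies with the same error, and
$$t\,x_{I,t}=\sum_{2\pi|r|<t\Omega}\Big(\frac{2\pi}{\hbar t\tau h''(p_{r/t})}\Big)^{1/2}c_t\Big(\frac{2\pi r}t\Big)e^{itS_{r/t}/\hbar-i\pi/4}+O(t^C\hbar^{-0.1}).$$

**3. The coefficients.** At $\omega=2\pi r/t$, the sum of kicks equals $kw_s(q)$, where $w_s(q)=\sum_{l=1}^sw(q-2\pi l/s)$. If $s$ is even, then $w_s=0$ because $w(q+\pi)=-w(q)$, and so $c_t=0$.

If $s$ is odd, we use the identities
$$e^{iw(q)}=\prod_\pm\frac{1+ie^{-\lambda\pm iq}}{1-ie^{-\lambda\pm iq}},\qquad\prod_{l=1}^s\big(1+xe^{2\pi il/s}\big)=1+x^s .$$
They give $w_s=\pm2\arctan(\cos sq/\sinh s\lambda)$ modulo $2\pi$. The mean of $\sin kw_s$ vanishes, so $c_t(2\pi r/t)=c_{r,t}$. Summing over $t\le t_*$ gives (4).

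## Appendix C: The doublet

**1. Absence of double resonances.** This step adapts a standard device of localisation theory [15,19]. Let $B,B'\subset\Lambda$ be intervals with $\max_B|n|<\min_{B'}|n|$. Take an eigenphase of $U_B$ or $-D_B$, and one of $U_{B'}$ or $-D_{B'}$.

By Rellich's theorem both can be followed analytically in $\tau$. The derivative of each is the expectation of $E_n$ in its eigenvector. Their difference therefore has a derivative between $c\hbar$ and $C/\hbar$, and the two eigenvalues come within $\delta$ of each other with probability $O(\delta\hbar^{-2})$.

There are $O(\hbar^{-6})$ choices of intervals and levels. With probability $1-O(\hbar)$, all such pairs are thus at least $\delta$ apart. We assume this from now on.

It follows that $\zeta=|1+ze^{-i\tau E_n}|\ge c\delta$ for every $n\in[0,M]$. Indeed, if $\zeta$ is small, rows $\pm n$ of (5) give $|u_{\pm n}|\le C\zeta\|u\|$. The restriction of $u$ to one of $(-n,n)$, $(n,M]$, $[-M,-n)$ then has norm at least $\|u\|/2$. The matrix (5) of that interval $B$ annihilates it up to $C\zeta\|u\|$. Hence $-e^{-i\tau E_n}$ lies within $C\zeta$ of the spectrum of $U_B$, which forces $\zeta\ge c\delta$.

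**2. Regularity of the barrier.** Put $a'=N+L+b$. Define the core $\mathcal C=[a,a']$ and the outer interval $I'=(a',M]$. Introduce four buffers of $b$ sites:
$$B_1=[a-b,a),\quad B_2=[a,a+b),\quad B_3=(a'-b,a'],\quad B_4=(a',a'+b].$$

By step 2 of Appendix A, the buffers are regular with probability tending to one. Then (7) and (A4) give $|G_{B_j}|\le e^{-\lambda b/2}=O(\hbar^\infty)$, again with probability tending to one.

We also have $\|1_J\psi\|^2\ge\hbar$, except with probability at most $(2M+1)\hbar/L$. The norm of $u$ on $J^+=[N-1,N+L]$ is then at least $c\sqrt\hbar$.

Define a vector $v$ on $\mathcal C$ as follows. On $J^+$ it equals $u$. On $B_2$ and $B_3$ it solves the chain equation, with zero boundary values at $a-1$ and $a'+1$.

Then $A_{\mathcal C}v$ vanishes except at the two ends of $J^+$. There its moduli are $(\kappa/2)^2|G_{B_2}u_{a-1}|$ and $(\kappa/2)^2|G_{B_3}u_{a'+1}|$. By (6), $d_{\mathcal C}=O(\hbar^\infty)$. Step 1 now gives $d_I,d_{I'}\ge\delta/2$, so $I$ and $I'$ are regular.

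Thus (A4) applies to $I$. With (7) and Appendix B, it shows that $|G_I|=\exp[-2\lambda p_0/\hbar+o_{\mathbb P}(1/\hbar)]$.

**3. The splitting.** For $|\varepsilon'-\varepsilon|\le\delta^2$, we can eliminate $I$ and $I'$ from the chain equation. The number $\varepsilon'$ is an eigenphase of parity $\sigma=\pm1$ exactly when the matrix
$$Q_\sigma(\varepsilon')=A_{\mathcal C}-\frac{\kappa^2}4\Big[(g+\sigma G_I)\,|a\rangle\langle a|+g'\,|a'\rangle\langle a'|\Big]$$
is singular. Here $g=\langle a-1|A_I^{-1}|a-1\rangle$ and $g'=\langle a'+1|A_{I'}^{-1}|a'+1\rangle$.

We have $\partial_{\varepsilon'}A_B\le-\frac12$, and hence $\partial_{\varepsilon'}A_B^{-1}\ge0$. Moreover $g+\sigma G_I$ is the expectation of $A_I^{-1}$ in $(|a-1\rangle+\sigma|1-a\rangle)/\sqrt2$. Together with (6) and step 1, this gives
$$\|Q_\sigma\|\le C/\delta,\qquad -C\delta^{-4}\le\partial_{\varepsilon'}Q_\sigma\le-\tfrac12 .$$

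Let $\sigma$ now be the parity of $\psi$. The matrix $(1-\alpha)Q_\sigma+\alpha Q_{-\sigma}$, for $0\le\alpha\le1$, is tridiagonal with off-diagonal entries $-\kappa/2$. Its eigenvalues $\xi_j$ are simple, and its normalised eigenvectors satisfy
$$|v^{(j)}_av^{(j)}_{a'}|\prod_{l\ne j}|\xi_j-\xi_l|=(\kappa/2)^{|\mathcal C|-1}.$$
Each factor on the left is at most $C/\delta$. All gaps and all the components $|v_a^{(j)}|$ are therefore at least $1/\Gamma$, where $\ln\Gamma=O(Lt_*)$.

Follow the eigenvalue $\xi(\alpha,\varepsilon')$ that vanishes at $(0,\varepsilon)$. Since $\partial_\alpha\xi=\sigma\kappa^2G_Iv_a^2/2$,
$$c\,\Gamma^{-2}|G_I|\le|\xi(1,\varepsilon)|\le C|G_I| .$$
By the bounds on $\partial_{\varepsilon'}Q$, the function $\xi(1,\cdot)$ has a unique zero $\tilde\varepsilon$, and
$$c\,\delta^4\Gamma^{-2}|G_I|\le|\tilde\varepsilon-\varepsilon|\le C|G_I| .$$

All other eigenvalues of $Q_\pm(\varepsilon)$ exceed $1/(2\Gamma)$ in modulus. No third eigenphase can then lie within $c\delta^4/\Gamma$ of $\varepsilon$, a distance much larger than $|G_I|$. Hence $\Delta=|\tilde\varepsilon-\varepsilon|$ and $\ln\Delta=\ln|G_I|+O(Lt_*)$.

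**4. The eigenvectors.** Let $v$ be the normalised null vector of $Q_\sigma(\varepsilon)$. Extend it to a vector $\phi$ equal to $\frac\kappa2v_aA_I^{-1}|a-1\rangle$ on $I$, to $\frac\kappa2v_{a'}A_{I'}^{-1}|a'+1\rangle$ on $I'$, and to zero for $n\le-a$. Then $u_n\propto\phi_n+\sigma\phi_{-n}$.

The partner state is $\tilde u_n\propto\tilde\phi_n-\sigma\tilde\phi_{-n}$, with $\tilde\phi$ built in the same way at $\tilde\varepsilon$. Because the gaps are at least $1/\Gamma$, the difference $\tilde\phi-\phi$ is exponentially small for a suitable choice of sign.

By the resolvent identity, the part of $A_I^{-1}|a-1\rangle$ outside $B_1$ has norm at most $C\delta^{-1}|G_{B_1}|=O(\hbar^\infty)$. The same holds in $I'$ with $B_4$. Thus $\phi$ is supported in $[a-b,a'+b]$ up to $O(\hbar^\infty)$. Applying $1-iT_\Lambda$ gives the description of the doublet in Theorem 1.

## References

[1] M. J. Davis and E. J. Heller, J. Chem. Phys. **75**, 246 (1981).

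[2] S. Tomsovic and D. Ullmo, Phys. Rev. E **50**, 145 (1994).

[3] F. Leyvraz and D. Ullmo, J. Phys. A **29**, 2529 (1996).

[4] A. Mouchet and D. Delande, *Signatures of chaotic tunnelling*, Phys. Rev. E **67**, 046216 (2003); arXiv:nlin/0212032.

[5] M. Aizenman and S. Warzel, Probab. Theory Relat. Fields **163**, 61 (2015).

[6] O. Brodier, P. Schlagheck and D. Ullmo, Phys. Rev. Lett. **87**, 064101 (2001).

[7] A. Mouchet, C. Eltschka and P. Schlagheck, Phys. Rev. E **74**, 026211 (2006).

[8] Y. Hanada, A. Shudo and K. S. Ikeda, Phys. Rev. E **91**, 042913 (2015).

[9] A. Shudo, *Chaos and Quantum Tunneling*, arXiv:2604.12926.

[10] G. Casati, R. Graham, I. Guarneri and F. M. Izrailev, Phys. Lett. A **190**, 159 (1994).

[11] E. V. H. Doggen, B. Georgeot and G. Lemarié, Phys. Rev. E **96**, 040201 (2017).

[12] S. Fishman, D. R. Grempel and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

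[13] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[14] D. C. Herbert and R. Jones, J. Phys. C **4**, 1145 (1971); D. J. Thouless, J. Phys. C **5**, 77 (1972).

[15] J. Shi and X. Yuan, arXiv:1909.13763; Y. Shi and L. Wen, arXiv:2611.18320.

[16] M. V. Berry and M. Tabor, Proc. R. Soc. Lond. A **349**, 101 (1976).

[17] D. R. Heath-Brown, Acta Arith. **60**, 389 (1992); P. M. Bleher, Duke Math. J. **67**, 461 (1992).

[18] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed. (Oxford, 1986).

[19] J. Fröhlich, F. Martinelli, E. Scoppola and T. Spencer, Commun. Math. Phys. **101**, 21 (1985).
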